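\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}

\title{Estimating demand in one large market with differentiation instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Characteristics of competing products are the usual price instruments when cost data are missing, but Armstrong (2016) showed that they can lose their identifying power in a market with many products. This paper determines when they keep it, in a random-coefficients logit model with ideal points and multiproduct Bertrand pricing. With $J$ products, $F$ firms (at least a fixed constant), and $\lambda\ge(\log J)^2$ close substitutes per product, the price coefficient can be estimated uniformly consistently if and only if $\mu^2=J/(F\lambda)+J/\lambda^3$ diverges. The minimax rate is then $1/\mu$. The standard GMM estimator with two differentiation instruments attains this rate and has valid standard errors, even when the dispersion of tastes must also be estimated.
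\end{abstract}

\section{Introduction}

Merger analysis and the measurement of market power require an estimate of how demand responds to price. Prices are correlated with unobserved quality, and cost shifters are often unavailable. Following \citet{blp}, researchers then instrument for the price of a product with the characteristics of other products, which shift its markup. \medskip

\citet{armstrong} found that this strategy can fail when the data come from a few markets with many products. In standard logit models, equilibrium markups approach a constant so quickly that the estimator is inconsistent. Practice has since moved toward the differentiation instruments of \citet{gh}, which describe the neighborhood of a product in characteristic space. This leaves two questions. Do such instruments escape the problem once prices are required to form an equilibrium? And when they do not, could another estimator succeed? \medskip

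This paper answers both questions in a model where consumers have ideal points and become more selective as the number $J$ of products grows. Each product has about $\lambda$ close substitutes, where $\lambda$ can be anywhere between $(\log J)^2$ and $J$, and the products are divided among $F$ firms. The information about the price coefficient is measured by
\begin{equation}\label{mu}
\mu^2=\frac{J}{F\lambda}+\frac{J}{\lambda^3}.
\end{equation}
If $\mu\to\infty$, GMM with two differentiation instruments is asymptotically normal at rate $1/\mu$, and no estimator has a better rate. If $\mu$ stays bounded, no estimator is uniformly consistent, even one that uses the pricing equations. \medskip

The two terms have a simple interpretation. A nearby product of the same firm raises a markup by an amount of order $1/\lambda$, and there are about $\lambda/F$ such products. A nearby product of a rival lowers the markup of a single-product firm by an amount of order $1/\lambda^2$, and there are about $\lambda$ of those. \medskip

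The main difficulty is that a rival also takes sales away directly. This effect has order $1/\lambda$, so it can be $\lambda$ times larger than the effect through price, and it depends on the unknown dispersion of tastes. I show that an error in the dispersion parameter redistributes the direct effect across distances. It leaves the total unchanged and moves the second moment monotonically. A count of neighbors therefore isolates the price coefficient, while a sum of squared distances isolates the dispersion.

\paragraph{Related literature}

The closest work is \citet{armstrong}, from which I take the idea of comparing the variation of equilibrium markups with sampling error. His negative results hold the distribution of random coefficients fixed. His positive cases include many separate markets and a nested logit with many nests. I study one market with overlapping neighborhoods of competitors, locate the boundary between success and failure, and bound the performance of all estimators. His specifications are not special cases of mine, but $\lambda\asymp J$ is the counterpart of his fixed-taste regime. To my knowledge, neither the threshold (\ref{mu}) nor the consistency of differentiation instruments in a single market in equilibrium has been established before. \medskip

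The instruments are versions of the local and quadratic instruments of \citet{gh}; see also the simulations in \citet{cg}. \citet{blinp} and \citet{freyberger} give limit theory with many products and many markets, respectively, and assume that the instruments are relevant. \citet{bch} rely on observed cost shocks. \citet{psb} estimate spatial price reaction functions. \medskip

The demand system combines the circle of \citet{salop} with the logit address model of \citet{depalma}. Shrinking the range of interaction as the sample grows is the usual scaling for geometric graphs \citep{penrose}, and it has been used for network formation by \citet{leung} and \citet{starck}. I write the pricing conditions in the fixed-point form of \citet{ms}. That bounds on market shares yield a unique mixed logit equilibrium is known from \citet{aaf}.

\section{Estimating demand in one large market}

\subsection{Notation and baseline assumptions}

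Characteristic space is the torus $\T=(\mathbb R/L\mathbb Z)^d$, with $d$ fixed and $L\ge1$. The distance from $y$ to the origin is $|y|$. There are $J$ products, so $\lambda=J/L^d$ is the number of products per unit volume. Product $j$ has a location $z_j$, an owner $f_j$, a price $p_j$, an unobserved quality $\xi_j$, and an unobserved marginal cost $c_j$. \medskip

The ideal points $\nu$ of consumers are spread over $\T$ with unit density. Utilities are
\[
u_{ij}=\delta_j+\log k_\theta(z_j-\nu_i)+\varepsilon_{ij},\qquad \delta_j=\xi_j-\alpha p_j,\qquad u_{i0}=\log\lambda+\varepsilon_{i0},
\]
with independent type I extreme value errors. The term $\log\lambda$ keeps the share of the outside good from vanishing, in the spirit of the crowding adjustment of \citet{ar}. Choice probabilities and sales are
\begin{equation}\label{shares}
s_j(\nu)=\frac{e^{\delta_j}k_\theta(z_j-\nu)}{\lambda+\sum_l e^{\delta_l}k_\theta(z_l-\nu)},\qquad q_j(\delta,\theta)=\int_\T s_j(\nu)\,d\nu .
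\end{equation}
The researcher observes $(z_j,f_j,p_j,q_j)_{j\le J}$. The price coefficient $\alpha$ and the dispersion $\theta$ are unknown.

\begin{assumption}[Tastes]
$k_\vartheta(y)=\vartheta^{-d}k(y/\vartheta)$ for a known, even, twice continuously differentiable probability density $k$ on $\mathbb R^d$. Uniformly over $\vartheta$ in a compact interval $\Theta\subset(0,\infty)$, the functions $k_\vartheta$, $\nabla k_\vartheta$, $\partial_\vartheta k_\vartheta$, and $\partial_\vartheta^2k_\vartheta$ are bounded by a multiple of $e^{-4|y|}$. On $\T$, $k_\vartheta$ stands for its periodization.
\end{assumption}

A Gaussian $k$ is allowed and corresponds to quadratic transport costs.

\begin{assumption}[Products]
The vectors $(z_j,f_j,\xi_j,c_j)$ are i.i.d., and $z_j$, $f_j$, $(\xi_j,c_j)$ are mutually independent. Locations are uniform on $\T$ and owners are uniform on $\{1,\dots,F\}$. The value $F=\infty$ means that all owners are distinct.
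\end{assumption}

\begin{assumption}[Parameters]
$(\log J)^2\le\lambda\le J$. For a fixed $\kappa\ge10$ and a fixed compact subset $\Theta_0$ of the interior of $\Theta$,
\[
\alpha\in[1/\kappa,\kappa],\quad \theta\in\Theta_0,\quad |\xi_j|\le\kappa,\quad 0\le c_j\le\kappa,\quad \Var[\xi_j]\ge1/\kappa .
\]
\end{assumption}

These assumptions apply throughout. Let $\mathcal P$ be the set of values of $\alpha$, $\theta$, and the law of $(\xi_j,c_j)$ that they allow. Quality and cost may be arbitrarily dependent, so price is endogenous. Limits are taken as $J\to\infty$, and $L$, $F$, and the element of $\mathcal P$ may all vary with $J$. Unless stated otherwise, constants depend only on $(d,k,\Theta,\Theta_0,\kappa)$.

\subsection{Price formation}

Firms simultaneously choose prices $p_j\ge c_j$ to maximize the total profit from their products. Define
\[
m_j=\alpha(p_j-c_j),\qquad w_j=\xi_j-\alpha c_j,\qquad O_{jl}=\one\{f_j=f_l\},
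\]
so that $\delta=w-m$. The first-order conditions are
\begin{equation}\label{foc}
m_j=1+\sum_lO_{jl}D_{jl}m_l,\qquad D_{jl}=\frac1{q_j}\int_\T s_js_l\,d\nu .
\end{equation}

\begin{lemma}\label{eq}
There is a constant $F_0$ such that, for $F\ge F_0$ and large $J$, the following holds on an event $\mathcal R$ of probability at least $1-J^{-20}$. \\
a) The game has a unique pure-strategy equilibrium, and $m\in[1,2]^J$. Given $\theta$ and the law of $w_1$, both $\mathcal R$ and $m$ are determined by $(z,f,w)$. \\
b) For every $\vartheta\in\Theta$, exactly one vector $\delta(\vartheta)$ makes $q(\delta(\vartheta),\vartheta)$ equal to observed sales. It is twice continuously differentiable in $\vartheta$.
\end{lemma}

Part b) is the inversion of \citet{berry}. What firms do outside $\mathcal R$ plays no role. The next lemma bounds the variation in a markup that is due to other products.

\begin{lemma}\label{disp}
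In the setting of Lemma \ref{eq}, there is a function $\bar m$ with values in $[1,2]$ such that
\[
\E\Big[\one_{\mathcal R}\sum_j\big(m_j-\bar m(w_j)\big)^2\Big]\le C\mu^2 .
\]
The function depends on the element of $\mathcal P$ only through $\theta$ and the law of $w_1$.
\end{lemma}

\subsection{Inference with differentiation instruments}

Fix a radius $R$ and define
\begin{equation}\label{iv}
Z_j=\sum_{r\ne j}\one\{|z_j-z_r|\le R\}\begin{pmatrix}O_{jr}-1/\lambda\\ |z_j-z_r|^2\end{pmatrix},\qquad \tilde Z_j=Z_j-\frac1J\sum_lZ_l .
\end{equation}
The first instrument counts nearby products of the same firm and subtracts $1/\lambda$ times the count of all nearby products. This weight reflects the relative size of the two effects on markups. The estimator $(\hat\alpha,\hat\theta)\in\mathbb R\times\Theta$ solves
\begin{equation}\label{gmm}
\sum_j\tilde Z_j\big(\delta_j(\hat\theta)+\hat\alpha p_j\big)=0 .
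\end{equation}
Let $X$ have rows $(p_j,\partial_\vartheta\delta_j(\hat\theta))$, and let $\hat v$ be the sample variance of $\delta_j(\hat\theta)+\hat\alpha p_j$. The conventional covariance estimator is
\[
\hat\Sigma=\hat v\,(\tilde Z'X)^{-1}\tilde Z'\tilde Z\,(X'\tilde Z)^{-1}.
\]

\begin{theorem}[Consistency and asymptotic normality]\label{upper}
There is a constant $R_0$ and, for each $R\ge R_0$, a constant $F_0(R)$ with the following property. Suppose $F\ge F_0(R)$ and $\mu\to\infty$. Then, along every sequence in $\mathcal P$, equation (\ref{gmm}) has a unique solution with probability approaching one,
\[
\hat\alpha-\alpha=O_p(1/\mu),\qquad \hat\theta-\theta=O_p\big(\sqrt{\lambda/J}\big),
\]
and
\[
\frac{\hat\alpha-\alpha}{\hat\Sigma_{11}^{1/2}}\overset d\to\mathcal N(0,1),\qquad
\frac{\hat\theta-\theta}{\hat\Sigma_{22}^{1/2}}\overset d\to\mathcal N(0,1).
\]
\end{theorem}

No rank condition is assumed. The relevance of the instruments and the global identification of both parameters are derived from the pricing game.

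\subsection{Optimality}

\begin{theorem}[Lower bound]\label{lower}
There is a constant $c>0$ such that, for $F\ge F_0$ and large $J$, every estimator $\tilde\alpha$ satisfies
\[
\sup_{\mathcal P}\ \Prob\big[|\tilde\alpha-\alpha|\ge c\min\{1,1/\mu\}\big]\ge\frac14 .
\]
This remains true when $\theta$ is known.
\end{theorem}

Hence, for $F\ge\max\{F_0,F_0(R_0)\}$, a uniformly consistent estimator of $\alpha$ exists if and only if $\mu\to\infty$, and the minimax rate is then $1/\mu$. Optimal instruments, supply-side moments, and likelihood methods cannot improve on the rate of (\ref{gmm}).

\section{Application to three market structures}

Rescale characteristic space to have side one. The range of substitution is then of order $1/L$, so $L$ measures how selective consumers are.

\paragraph{Single-product firms.} Here $\mu^2=J/\lambda^3$. Uniform consistency is possible exactly when each product has $o(J^{1/3})$ close substitutes, that is, when $L/J^{2/(3d)}\to\infty$.

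\paragraph{A fixed number of firms.} Here $\mu^2\asymp J/\lambda=L^d$. Uniform consistency fails when $L$ is bounded, in line with \citet{armstrong}. It holds as soon as $L\to\infty$, however slowly.

\paragraph{Many multiproduct firms.} With $n=J/F$ products per firm, the condition is $\lambda=o(\max\{n,J^{1/3}\})$. Ownership is the main source of information when $F<\lambda^2$, and crowding is the main source when $F>\lambda^2$. \medskip

These conclusions concern a homogeneous market with exogenous locations and ownership, a common price coefficient, one dispersion parameter, and sales measured without error. The proofs do not give useful numerical values for $R_0$ and $F_0$. They do not cover bounded $\lambda$ or markets with very few firms.

\begin{thebibliography}{99}
\bibitem[Ackerberg and Rysman(2005)]{ar} Ackerberg, D. A., and M. Rysman. 2005. ``Unobserved product differentiation in discrete-choice models: Estimating price elasticities and welfare effects.'' \emph{RAND Journal of Economics} 36, 771--788.
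\bibitem[Aksoy-Pierson et al.(2013)]{aaf} Aksoy-Pierson, M., G. Allon, and A. Federgruen. 2013. ``Price competition under mixed multinomial logit demand functions.'' \emph{Management Science} 59, 1817--1835.
\bibitem[Armstrong(2016)]{armstrong} Armstrong, T. B. 2016. ``Large market asymptotics for differentiated product demand estimators with economic models of supply.'' \emph{Econometrica} 84, 1961--1980.
\bibitem[Berry(1994)]{berry} Berry, S. 1994. ``Estimating discrete-choice models of product differentiation.'' \emph{RAND Journal of Economics} 25, 242--262.
\bibitem[Berry et al.(1995)]{blp} Berry, S., J. Levinsohn, and A. Pakes. 1995. ``Automobile prices in market equilibrium.'' \emph{Econometrica} 63, 841--890.
\bibitem[Berry et al.(2004)]{blinp} Berry, S., O. Linton, and A. Pakes. 2004. ``Limit theorems for estimating the parameters of differentiated product demand systems.'' \emph{Review of Economic Studies} 71, 613--654.
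\bibitem[Borusyak et al.(2025)]{bch} Borusyak, K., M. Caceres Bravo, and P. Hull. 2025. ``Estimating demand with recentered instruments.'' arXiv:2504.04056.
\bibitem[Boucheron et al.(2013)]{blm} Boucheron, S., G. Lugosi, and P. Massart. 2013. \emph{Concentration Inequalities}. Oxford University Press.
\bibitem[Conlon and Gortmaker(2020)]{cg} Conlon, C., and J. Gortmaker. 2020. ``Best practices for differentiated products demand estimation with PyBLP.'' \emph{RAND Journal of Economics} 51, 1108--1161.
\bibitem[de Palma et al.(1985)]{depalma} de Palma, A., V. Ginsburgh, Y. Y. Papageorgiou, and J.-F. Thisse. 1985. ``The principle of minimum differentiation holds under sufficient heterogeneity.'' \emph{Econometrica} 53, 767--781.
\bibitem[Freyberger(2015)]{freyberger} Freyberger, J. 2015. ``Asymptotic theory for differentiated products demand models with many markets.'' \emph{Journal of Econometrics} 185, 162--181.
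\bibitem[Gandhi and Houde(2019)]{gh} Gandhi, A., and J.-F. Houde. 2019. ``Measuring substitution patterns in differentiated-products industries.'' NBER Working Paper 26375.
\bibitem[Leung(2019)]{leung} Leung, M. P. 2019. ``A weak law for moments of pairwise stable networks.'' \emph{Journal of Econometrics} 210, 310--326.
\bibitem[Morrow and Skerlos(2011)]{ms} Morrow, W. R., and S. J. Skerlos. 2011. ``Fixed-point approaches to computing Bertrand-Nash equilibrium prices under mixed-logit demand.'' \emph{Operations Research} 59, 328--345.
\bibitem[Penrose(2003)]{penrose} Penrose, M. 2003. \emph{Random Geometric Graphs}. Oxford University Press.
\bibitem[Pinkse et al.(2002)]{psb} Pinkse, J., M. E. Slade, and C. Brett. 2002. ``Spatial price competition: A semiparametric approach.'' \emph{Econometrica} 70, 1111--1153.
\bibitem[Salop(1979)]{salop} Salop, S. C. 1979. ``Monopolistic competition with outside goods.'' \emph{Bell Journal of Economics} 10, 141--156.
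\bibitem[Starck(2025)]{starck} Starck, V. 2025. ``Improving control over unobservables with network data.'' arXiv:2511.00612.
\bibitem[Tsybakov(2009)]{tsybakov} Tsybakov, A. B. 2009. \emph{Introduction to Nonparametric Estimation}. Springer.
\end{thebibliography}

\appendix
\section*{Appendix A: Proofs}
\setcounter{section}{1}\setcounter{subsection}{0}\setcounter{lemma}{0}

\subsection{Preliminaries}

Let $\eta\in(0,1)$ be a small constant and suppose $F\ge8/\eta$. The constants $C$, $c$, and those in $O(\cdot)$ do not depend on $\eta$ or $R$. Constants $C_R$ and those in $O_R(\cdot)$ may depend on $R$ but not on $\eta$. Statements hold once $J$ exceeds a threshold that may depend on both. Outside the proof of Theorem \ref{upper}, take $R=1$. Write $\tau=1/F+1/\lambda^2$, so that $\mu^2=J\tau/\lambda$, and
\[
a_j=\frac{e^{w_j}}{\E e^{w_1}},\quad \bar V=\E e^{w_1-1},\quad S=\frac{\bar V}{1+\bar V},\quad e_{jl}=e^{-|z_j-z_l|},\quad n_j=\sum_lO_{jl}e_{jl}.
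\]
Since $w_j$ is bounded, $a_j$, $S$, and $1-S$ all lie in $[c,C]$. Inequalities between matrices are entrywise, and $\iota_r$ is the $r$th unit vector.

\paragraph{Regular markets.} Call a set of products \emph{regular} if, for every axis-parallel cube $Q\subset\T$ of side $\eta$ and every firm $f$,
\begin{equation}\label{reg}
\Big|\sum_{z_l\in Q}a_l-\lambda\eta^d\Big|\le\lambda\eta^{d+1},\qquad \#\{l:z_l\in Q,\ f_l=f\}\le\lambda\eta^{d+1}.
\end{equation}
Averaging over the position of $Q$ gives, for $z\in\T$ and $\gamma\in(0,1]$,
\begin{equation}\label{sums}
\sum_le^{-\gamma|z_l-z|}\le C_\gamma\lambda,\quad \sum_{f_l=f}e^{-|z_l-z|}\le C\eta\lambda,\quad \frac1\lambda\sum_la_lg(z_l)=\int_\T g+O(\eta).
\end{equation}
The last relation holds whenever $|g(y)|+|\nabla g(y)|\le Ce^{-|y-z|}$. In particular, $1\le n_j\le C\eta\lambda$. \medskip

Let $\mathcal R$ be the event that the market is regular. Let $\mathcal E\subset\mathcal R$ be the event that (\ref{reg}) holds with both right sides halved and that every product has at most $C_R(\lambda/F+\sqrt\lambda)$ products of the same firm within distance $R$. Then $\Prob[\mathcal E^c]\le J^{-20}$. To see this, sandwich each cube between unions of cells of a grid whose mesh is a small multiple of $\eta^2$. The number of cells is at most a multiple of $J$, and the multiple depends only on $\eta$ and $d$. Apply Bernstein's inequality to the sum of the $a_l$ in each cell and, for each $j$, to the number of products of firm $f_j$ in each cell. Every failure probability is at most $2e^{-c_\eta\lambda}$, and $\lambda\ge(\log J)^2$. The last requirement follows from Chernoff's bound, because the mean count is at most $C_R\lambda/F$ and $\sqrt\lambda\ge\log J$. \medskip

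Put $\Gamma_j(\vartheta)=\delta_j(\vartheta)-\delta_j$. In a market that is not regular, I set $m_j=1$ and $\Gamma_j\equiv0$. This convention affects only an event of probability at most $J^{-20}$. Every random variable whose expectation is split over $\mathcal E$ and $\mathcal E^c$ below is bounded by $C_RJ^{12}$. The contribution of $\mathcal E^c$ is thus negligible and is omitted.

\paragraph{Entry.} To remove product $r$ gradually, multiply $e^{\delta_r}$ in (\ref{shares}) by $t\in[0,1]$. Write $t_r=t$ and $t_l=1$ for $l\ne r$. On $\mathcal E$, (\ref{reg}) and (\ref{sums}) remain valid with $t_la_l$ in place of $a_l$. For any $(\delta,\vartheta)$, define
\begin{gather*}
V(\nu)=\frac1\lambda\sum_lt_le^{\delta_l}k_\vartheta(z_l-\nu),\qquad \Lambda_j(\delta,\vartheta)=-\log\int\frac{k_\vartheta(z_j-\nu)}{1+V(\nu)}\,d\nu,\\
\langle g\rangle_j=e^{\Lambda_j}\int g(\nu)\frac{k_\vartheta(z_j-\nu)}{1+V(\nu)}\,d\nu .
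\end{gather*}
Thus $\langle\cdot\rangle_j$ averages over the customers of $j$, $q_j=t_je^{\delta_j-\Lambda_j}/\lambda$, and $D_{jl}=\langle s_l\rangle_j$. These objects are smooth in $t$, including at $t=0$. Differentiation gives
\begin{equation}\label{deriv}
\frac{\partial\Lambda_j}{\partial\delta_l}=D_{jl},\qquad
\frac{\partial D_{jl}}{\partial\delta_i}=D_{jl}\one\{l=i\}-2\langle s_ls_i\rangle_j+D_{jl}D_{ji}.
\end{equation}
The periodized kernel and its derivatives are bounded by $Ce^{-3|y|}$. So, when $\delta$ is bounded above,
\begin{equation}\label{crude}
D_{jl}\le Ct_le_{jl}/\lambda,\qquad \langle s_ls_i\rangle_j\le Ct_lt_ie_{jl}e_{ji}/\lambda^2 .
\end{equation}
Suppose now that $\delta_l=w_l-1+O(\eta)$ for all $l$. Then $V=\bar V+O(\eta)$ by (\ref{sums}). With $K_\vartheta=k_\vartheta*k_\vartheta$ and $g\ge0$, it follows that
\begin{equation}\label{fine}
\begin{aligned}
s_l(\nu)&=(1+O(\eta))\,t_lSa_lk_\vartheta(z_l-\nu)/\lambda, &\langle g\rangle_j&=(1+O(\eta))\,(g*k_\vartheta)(z_j),\\
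D_{jl}&=(1+O(\eta))\,t_lSa_lK_\vartheta(z_j-z_l)/\lambda, &\textstyle\sum_lD_{jl}&=S+O(\eta).
\end{aligned}
\end{equation}

For a product-level quantity $U_j$, let $U_j^{-r}$ be its value at $t=0$, with the convention above when the market without $r$ is not regular. Put $\Delta_rU_j=U_j-U_j^{-r}$. For $j\ne r$, $U_j^{-r}$ is the value in the market without $r$. The value $U_r^{-r}$ does not depend on $(\xi_r,c_r)$. \medskip

I use the Efron--Stein inequality in the following form \citep[Theorem 3.1]{blm}. If $W$ is a square-integrable function of independent variables and $W^{-r}$ does not depend on the $r$th, then $\Var[W]\le\sum_r\E(W-W^{-r})^2$.

\subsection{Lemma \ref{eq}}

\begin{proof}
The argument applies on $\mathcal R$, and on $\mathcal E$ for every $t\in[0,1]$. At $t=0$, $m_r$ and $\Gamma_r$ are defined by the fixed-point equations below.

\textbf{Part a)} The derivative of the profit of firm $f_j$ with respect to $m_j$ is
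\[
\frac{q_j}{\alpha}\Big(1-m_j+\Big\langle\sum_lO_{jl}m_ls_l\Big\rangle_j\Big).
\]
For any $m\ge0$, the bound $m_le^{-m_l}\le1$ gives $m_ls_l\le Ck_\theta(z_l-\nu)/\lambda$. By (\ref{sums}), the average in the display lies in $[0,C\eta]$. Moving any coordinate toward $[1,1+C\eta]$ therefore raises profit. So best responses exist, lie in this interval, and satisfy the firm's equations in (\ref{foc}).

At $\delta=w-m$, define
\[
A_{jl}=O_{jl}D_{jl},\quad B_{ji}=\sum_lO_{jl}m_l\big(2\langle s_ls_i\rangle_j-D_{jl}D_{ji}\big),\quad G=A\operatorname{diag}(m)-B .
\]
The map $m\mapsto1+Am$ sends $[1,2]^J$ into $[1,1+C\eta]^J$. By (\ref{deriv}), its Jacobian is $A-G$ with respect to $m$ and $G$ with respect to $w$. By (\ref{crude}),
\begin{equation}\label{H}
|A-G|\le C_0H,\qquad |G_{jl}|\le C_0t_lH_{jl},\qquad\text{where } H_{jl}=\Big(\frac{O_{jl}}\lambda+\frac{n_j}{\lambda^2}\Big)e_{jl}.
\end{equation}
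Row $j$ of $H$ sums to at most $Cn_j/\lambda\le C\eta$, and each column sums to at most $C\eta$.

For small $\eta$, the map is thus a contraction in the maximum norm. Every equilibrium equals its unique fixed point. The map restricted to one firm's coordinates is also a contraction. At the fixed point, each firm's equations therefore have only one solution in $[1,2]$, which must be its best response. The fixed point is hence an equilibrium. The map and the event $\mathcal R$ involve $(\alpha,\xi,c)$ only through $w$ and its law.

\textbf{Part b)} The inversion is equivalent to
\begin{equation}\label{inv}
\Gamma=\Lambda(\delta+\Gamma,\vartheta)-\Lambda(\delta,\theta).
\end{equation}
By part a), $\delta=w-1+O(\eta)$. At $\Gamma=0$, both terms on the right equal $\log(1+\bar V)+O(\eta)$, so their difference has maximum norm at most $C'\eta$. On the ball of radius $2C'\eta/(1-S)$, the derivative of the right side is $D^\vartheta=D(\delta+\Gamma,\vartheta)$. By (\ref{fine}), its row sums are at most $(1+S)/2$ for small $\eta$. The right side is therefore a contraction of this ball into itself, and there is a solution $\Gamma=O(\eta)$. The implicit function theorem gives its smoothness.

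For global uniqueness, note that $q(\cdot,\vartheta)$ is the gradient of $\int\log(1+V)$. The Hessian $\operatorname{diag}(q)(I-D)$ is symmetric and strictly diagonally dominant, so this function is strictly convex.
\end{proof}

\subsection{Lemma \ref{disp}}

I first describe how markups respond to entry. Let $\Psi=\sum_{i\ge1}(C_0H)^i$ and
\[
h=2\,(k_\theta^2)*k_\theta-K_\theta(0)K_\theta .
\]

\begin{lemma}\label{entry}
On $\mathcal E$, $|\Delta_rm_j|\le\Psi_{jr}$ for all $j,r$. The row and column sums of $\Psi$ are at most $C\eta$, and
\begin{equation}\label{psi}
\sum_r\Psi_{jr}\le\frac{Cn_j}\lambda,\qquad \Psi_{jr}\le C\Big(\frac{O_{jr}e_{jr}}\lambda+\frac{n_j}{\lambda^2}\Big)\le\frac C\lambda .
\end{equation}
For $j\ne r$,
\begin{equation}\label{dm}
\Delta_rm_j=\frac{O_{jr}Sa_rK_\theta(z_j-z_r)}{\lambda}-\frac{S^2a_ja_rh(z_j-z_r)}{\lambda^2}+O\Big(\frac{\eta O_{jr}}\lambda+\frac{\eta+n_j-1}{\lambda^2}\Big).
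\end{equation}
\end{lemma}

\begin{proof}
The factor $t$ adds $\log t$ to $w_r$, so
\begin{equation}\label{ode}
\frac{dm}{dt}=\frac{G\iota_r}{t}+(A-G)\frac{dm}{dt}.
\end{equation}
By (\ref{H}), $|dm_j/dt|\le\Psi_{jr}$. Integrating over $t$ gives the first claim. The bounds on the sums of $\Psi$ follow from those for $H$. The entries of $H$ are at most $C/\lambda$, so for $i\ge2$,
\[
[(C_0H)^i]_{jr}\le(Cn_j/\lambda)(C\eta)^{i-2}(C/\lambda).
\]
This proves (\ref{psi}).

Next, $A-G=B-A\operatorname{diag}(m-1)$ and $m-1=O(\eta)$. Hence
\[
|(A-G)_{jl}|\le C(\eta O_{jl}/\lambda+n_j/\lambda^2)e_{jl}.
\]
Use $\Psi_{lr}\le C/\lambda$ for the first summand and $\sum_l\Psi_{lr}\le C\eta$ for the second. Coordinate $j$ of the last term in (\ref{ode}) is then $O(\eta n_j/\lambda^2)$.

It remains to expand $G_{jr}/t=(A_{jr}m_r-B_{jr})/t$. By (\ref{fine}),
\[
A_{jr}m_r/t=O_{jr}\big(Sa_rK_\theta(z_j-z_r)+O(\eta)\big)/\lambda .
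\]
In $B_{jr}/t$, the summand $l=j$ equals $(S^2a_ja_rh(z_j-z_r)+O(\eta))/\lambda^2$ by (\ref{fine}). The other summands total $O((n_j-1)/\lambda^2)$ by (\ref{crude}). Integration over $t$ gives (\ref{dm}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{disp}]
The model is invariant under translations of $\T$ and relabelings of firms. So the conditional mean of $m_1$ given product 1 is a function $\bar m(w_1)$. By (\ref{psi}),
\[
\sum_{r\ne1}\Psi_{1r}^2\le C\sum_{r\ne1}\Psi_{1r}\Big(\frac{O_{1r}e_{1r}}\lambda+\frac{n_1}{\lambda^2}\Big)\le C\Big(\frac{n_1-1}{\lambda^2}+\frac{n_1^2}{\lambda^3}\Big).
\]
Given product 1, $n_1-1$ is a sum of independent variables in $[0,1]$. Thus $\E[n_1-1]\le C\lambda/F$ and $\E n_1^2\le C(1+\lambda^2/F^2)$. The Efron--Stein inequality, applied conditionally on product 1, gives $\E(m_1-\bar m(w_1))^2\le C\tau/\lambda$. Multiply by $J$.
\end{proof}

\subsection{Theorem \ref{upper}}

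The preliminary result is the response to entry of the inversion error $\Gamma$. Write $\partial=\partial_\vartheta$ and define
\[
\varphi_\vartheta=\sum_{n\ge0}S^{n+1}K_\vartheta^{*n}*(K_\vartheta-K_\theta).
\]
This function solves
\begin{equation}\label{phi}
\varphi_\vartheta=SK_\vartheta*\varphi_\vartheta+S(K_\vartheta-K_\theta).
\end{equation}
Since $S\le1-c$, termwise differentiation shows that $\varphi_\vartheta$, its gradient, and its first two derivatives in $\vartheta$ are bounded.

\begin{lemma}\label{invresp}
On $\mathcal E$, there is a matrix $\Phi$ with entries at most $C/\lambda$ and row and column sums at most $C$ such that
\[
|\partial^i\Gamma_j(\vartheta)|\le C,\qquad |\Delta_r\partial^i\Gamma_j(\vartheta)|\le\Phi_{jr}
\]
for $i=0,1,2$, all $j,r$, and all $\vartheta\in\Theta$. For $j\ne r$,
\begin{equation}\label{dG}
\Delta_r\partial\Gamma_j(\vartheta)=\frac{a_r\,\partial\varphi_\vartheta(z_j-z_r)+O(\sqrt\eta)}\lambda .
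\end{equation}
\end{lemma}

\begin{proof}
The matrix $(I-D^\vartheta)^{-1}$ has bounded row sums. Differentiating (\ref{inv}) once and then twice gives $|\partial^i\Gamma_j|\le C$. The total derivatives of $D^\vartheta$ consequently satisfy $|\partial^iD^\vartheta_{jl}|\le Ct_le_{jl}/\lambda$ for $i\le2$. Differentiating (\ref{inv}) in $t$ gives
\begin{equation}\label{Gode}
\frac{d\Gamma}{dt}=M\Big(\frac{\iota_r}t-\frac{dm}{dt}\Big),\qquad M=(I-D^\vartheta)^{-1}(D^\vartheta-D^\theta).
\end{equation}

By (\ref{sums}) and (\ref{crude}), for a small constant $\gamma$,
\[
\sum_lD^\vartheta_{jl}e^{\gamma|z_j-z_l|}\le(1+S)/2+C\gamma\le1-c .
\]
Therefore $[(D^\vartheta)^n]_{jl}\le C(1-c)^{n-1}t_le_{jl}^\gamma/\lambda$, and $(I-D^\vartheta)^{-1}-I$ has entries at most $Ct_le_{jl}^\gamma/\lambda$. By (\ref{sums}), a product of two matrices with such a bound has the same bound with $\gamma/2$ in place of $\gamma$. The product rule now gives $|\partial^iM_{jl}|\le t_l\bar M_{jl}$ for $i\le2$, where $\bar M_{jl}=Ce_{jl}^{\gamma'}/\lambda$ and $\gamma'>0$ is a constant. Since $dm/dt$ does not depend on $\vartheta$, the matrix $\Phi=\bar M+\bar M\Psi$ has the stated properties.

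The vector $x=M\iota_r/t$ solves $x=D^\vartheta x+(D^\vartheta-D^\theta)\iota_r/t$. Put $x^*_l=a_r\varphi_\vartheta(z_l-z_r)/\lambda$. By (\ref{fine}) and (\ref{sums}),
\begin{align*}
(D^\vartheta x^*)_j&=\big[Sa_r(K_\vartheta*\varphi_\vartheta)(z_j-z_r)+O(\eta)\big]/\lambda,\\
(D^\vartheta-D^\theta)_{jr}/t&=\big[Sa_r(K_\vartheta-K_\theta)(z_j-z_r)+O(\eta)\big]/\lambda .
\end{align*}
By (\ref{phi}), $x^*$ solves the equation for $x$ up to an error $O(\eta/\lambda)$ in each coordinate. Hence $x-x^*=O(\eta/\lambda)$. Also, $|(M\,dm/dt)_j|\le(C/\lambda)\sum_l\Psi_{lr}\le C\eta/\lambda$. Integrating (\ref{Gode}) shows that
\[
\vartheta\mapsto\lambda\Delta_r\Gamma_j(\vartheta)-a_r\varphi_\vartheta(z_j-z_r)
\]
is $O(\eta)$ on $\Theta$. Its second derivative is $O(1)$. Taylor's formula with a step of length $\sqrt\eta$ shows that its first derivative is $O(\sqrt\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
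Since $\mu^2\le2L^d$, we have $L\to\infty$. Let $\sigma=\sqrt\tau$, so that $1/F\le\sigma/\sqrt F$ and $1/\lambda\le\sigma$. Divide the first instrument by $\sigma$, which changes neither the estimator nor $\hat\Sigma$. Then $Z_j=\sum_{r\ne j}\omega_{jr}$, where
\[
\omega_{jr}=\omega_{rj}=\one\{|z_j-z_r|\le R\}\big((O_{jr}-1/\lambda)/\sigma,\ |z_j-z_r|^2\big)'.
\]
The conditional mean of $\omega_{jr}$ given product $j$ is a constant $\bar\omega=O_R(L^{-d})$. Put $\omega^\circ_{jr}=\omega_{jr}-\bar\omega$ and $Z_j^\circ=\sum_{r\ne j}\omega_{jr}^\circ$. Because $\E(O_{12}-1/\lambda)^2\le\tau$,
\begin{equation}\label{Zmom}
\E|Z_1^\circ|^2=(J-1)\E|\omega^\circ_{12}|^2\le C_R\lambda .
\end{equation}
On $\mathcal E$, the quantity $\rho=\max_j\sum_{r\ne j}|\omega^\circ_{jr}|$ satisfies
\begin{equation}\label{rho}
\rho^2\le C_R\Big(\lambda+\frac{\lambda/F+\sqrt\lambda}{\sigma}\Big)^2\le C_R\Big(\lambda^2+\frac\lambda\tau\Big).
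\end{equation}

Since $\delta_j(\vartheta)+\alpha'p_j=\xi_j+\Gamma_j(\vartheta)+(\alpha'-\alpha)p_j$, equation (\ref{gmm}) reads
\begin{equation}\label{system}
N+b_1\,\sigma(\hat\alpha-\alpha)+\int_\theta^{\hat\theta}b_2(\vartheta)\,d\vartheta=0,
\end{equation}
where
\[
N=\frac1J\sum_j\tilde Z_j\xi_j,\qquad b_1=\frac1{J\sigma}\sum_j\tilde Z_jp_j,\qquad b_2(\vartheta)=\frac1J\sum_j\tilde Z_j\,\partial\Gamma_j(\vartheta).
\]
Let $b(\vartheta)$ be the matrix with columns $b_1$ and $b_2(\vartheta)$. Let $\bar b(\vartheta)$ be the matrix with columns $\E[Z_1^\circ m_1]/(\alpha\sigma)$ and $\E[Z_1^\circ\partial\Gamma_1(\vartheta)]$. Below, $U_j$ denotes any of $m_j/\sigma$, $\partial\Gamma_j(\vartheta)$, and $\partial^2\Gamma_j(\vartheta)$.

\paragraph{Relevance.} The variable $U_1^{-2}$ does not involve product 2, and $\omega^\circ_{12}$ has mean zero given all other products. Therefore
\begin{equation}\label{mean}
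\E[Z_1^\circ U_1]=(J-1)\E[\omega_{12}\Delta_2U_1]-\bar\omega\,\E\sum_{r\ne1}\Delta_rU_1 .
\end{equation}
The last expectation is $O(1)$. For $m/\sigma$, this follows from (\ref{psi}) and $\E n_1/(\lambda\sigma)\le C$. For the derivatives of $\Gamma$, it follows from Lemma \ref{invresp}. The last term of (\ref{mean}) is thus $o(1)$. Taking $U=\partial^2\Gamma$ and using $\Phi_{12}\le C/\lambda$ also shows that $\bar b$ is Lipschitz in $\vartheta$ with constant $C_R$.

On $\mathbb R^d$, the functions $K_\theta$, $h$, and $\partial\varphi_\vartheta$ have uniformly exponential tails. For the last one, this holds because $S\int K_\vartheta e^{\gamma|y|}\le1-c$ for small $\gamma$. As $L\to\infty$, their versions on $\T$ differ from them by $o(1)$, uniformly on $\{|y|\le R\}$. From now on I use the versions on $\mathbb R^d$ and write $\int_R$ for the integral over this ball.

Insert (\ref{dm}) and (\ref{dG}) into (\ref{mean}). The $a_j$ have mean one and are independent of each other and of $(z,f)$. Up to $o(1)$,
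\begin{align}
\alpha\bar b_{11}&=\frac1\tau\Big(\frac SF\int_RK_\theta+\frac{S^2}{\lambda^2}\int_Rh\Big)+O_R(\eta),\label{b11}\\
\alpha\bar b_{21}&=\frac1\sigma\int_R|y|^2\Big(\frac SFK_\theta-\frac{S^2}\lambda h\Big)+O_R(\sqrt\eta),\label{b21}\\
\bar b_{12}&=\frac{1/F-1/\lambda}{\sigma}\int_R\partial\varphi_\vartheta+O_R(\sqrt\eta),\label{b12}\\
\bar b_{22}&=\int_R|y|^2\partial\varphi_\vartheta+O_R(\sqrt\eta).\label{b22}
\end{align}
Here are the remainders. The one in (\ref{b11}) is at most
\[
\frac C\tau\,\E\sum_{r\ne1}\one\{|z_1-z_r|\le R\}\Big(O_{1r}+\frac1\lambda\Big)\Big(\frac{\eta O_{1r}}\lambda+\frac{\eta+n_1-1}{\lambda^2}\Big).
\]
Since $n_1\le C\eta\lambda$, the terms containing $O_{1r}$ contribute at most $C_R\eta/(F\tau)$. There are at most $C_R\lambda$ products within distance $R$, and $\E[n_1-1]\le C\lambda/F$. So the other term contributes at most $C_R(\eta/\lambda^2+1/(F\lambda))/\tau$. The total is $O_R(\eta)+o(1)$. In the same way, the remainder in (\ref{b21}) is at most $C_R(1/F+\eta/\lambda)/\sigma\le C_R(F^{-1/2}+\eta)\le C_R\sqrt\eta$. Those in (\ref{b12}) and (\ref{b22}) follow from $(J-1)\E|\omega_{12}|\le C_R\lambda$.

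The integrals over $\mathbb R^d$ are
\[
\int K_\theta=1,\quad \int h=\int k_\theta^2,\quad \int\partial\varphi_\vartheta=0,\quad \int|y|^2\partial\varphi_\vartheta=\frac{4\vartheta S}{1-S}\int|y|^2k .
\]
The second identity uses $K_\theta(0)=\int k_\theta^2$. For the last two, note that second moments of even densities add under convolution. Each function $K_\vartheta^{*n}*(K_\vartheta-K_\theta)$ therefore has mass zero and second moment $2(\vartheta^2-\theta^2)\int|y|^2k$.

The truncated integrals converge uniformly to these values as $R\to\infty$. Choose first $R$ large and then $\eta$ small, and set $F_0(R)=8/\eta$. Recall that $\tau=1/F+1/\lambda^2$. There are then constants $c_1,C_1>0$, not depending on $R$, such that for large $J$ and all $\vartheta\in\Theta$,
\begin{equation}\label{rank}
c_1\le\bar b_{11},\bar b_{22}\le C_1,\qquad |\bar b_{21}|\le C_1,\qquad |\bar b_{12}|\le c_1^2/(2C_1).
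\end{equation}
In the rest of the proof, $R$ and $\eta$ are fixed and constants may depend on them.

\paragraph{Concentration of the Jacobian.} I first show that
\begin{equation}\label{varU}
\Var[U_1]\le C\Big(\frac1\lambda+\frac1{\lambda^2\tau}\Big).
\end{equation}
The expected conditional variance given product 1 is at most $C/\lambda$. For $m/\sigma$, this was shown in the proof of Lemma \ref{disp}. For the derivatives of $\Gamma$, it follows from Efron--Stein and $\sum_r\Phi_{1r}^2\le C/\lambda$. By invariance, the conditional mean of $U_1^{-1}$ given product 1 is constant. The variance of the conditional mean of $U_1$ is therefore at most $\E(\Delta_1U_1)^2\le C/(\lambda^2\tau)$. This proves (\ref{varU}).

Let $U_j^\circ=U_j-\E U_j$ and $W=\sum_jZ_j^\circ U_j^\circ$. Deleting product $r$ changes $W$ by
\[
Z_r^\circ U_r^\circ+\sum_{j\ne r}\omega_{jr}^\circ U_j^\circ+\sum_{j\ne r}(Z_j^\circ-\omega_{jr}^\circ)\Delta_rU_j .
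\]
For each of the three terms, I bound the expected sum over $r$ of its square by $CJ\lambda/\tau$.
\begin{itemize}
\item For the first term, use $|U_r^\circ|\le C/\sigma$ and (\ref{Zmom}).
\item For the second, Cauchy--Schwarz bounds the sum of squares by $\rho^2\sum_j(U_j^\circ)^2$. By (\ref{rho}), (\ref{varU}), and $\lambda^2\tau\ge1$, its expectation is at most
\[
CJ\Big(\lambda^2+\frac\lambda\tau\Big)\Big(\frac1\lambda+\frac1{\lambda^2\tau}\Big)=CJ\Big(\lambda+\frac2\tau+\frac1{\lambda\tau^2}\Big)\le\frac{CJ\lambda}\tau .
\]
\item For the third, the matrix $(|\Delta_rU_j|)$ has row and column sums at most $C/\sigma$. Cauchy--Schwarz bounds the sum of squares by $(C/\tau)(\sum_j|Z_j^\circ|^2+\sum_{j\ne r}|\omega^\circ_{jr}|^2)$, and (\ref{Zmom}) applies.
\end{itemize}
By Efron--Stein, $\E|W/J-\E[Z_1^\circ U_1]|^2\le C\lambda/(J\tau)=C/\mu^2$.

The variables $\omega^\circ_{jr}$ are uncorrelated across unordered pairs. So the sample mean $\bar Z^\circ$ satisfies $\E|\bar Z^\circ|^2\le C\lambda/J$. Since $|J^{-1}\sum_j\tilde Z_jU_j-W/J|\le C|\bar Z^\circ|/\sigma$, we obtain
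\begin{equation}\label{conc}
\E\Big|\frac1J\sum_j\tilde Z_jU_j-\E[Z_1^\circ U_1]\Big|\le\frac C\mu .
\end{equation}
The instruments sum to zero and are independent of $(\xi,c)$. By (\ref{Zmom}),
\begin{equation}\label{noise}
N=O_p\big(\sqrt{\lambda/J}\big),\qquad \frac1{J\sigma}\sum_j\tilde Z_jc_j=O_p(1/\mu).
\end{equation}
As $p=c+m/\alpha$, (\ref{conc}) and (\ref{noise}) control the first column of $b$. For the second column, apply (\ref{conc}) to $\partial\Gamma$ and $\partial^2\Gamma$, and use $\sup_\Theta|g|\le|\Theta|^{-1}\int_\Theta|g|+\int_\Theta|\partial g|$. The result is
\begin{equation}\label{unif}
\sup_{\vartheta\in\Theta}|b(\vartheta)-\bar b(\vartheta)|=O_p(1/\mu)=o_p(1).
\end{equation}

\paragraph{Existence and rates.} Solve the first equation of (\ref{system}) for $\hat\alpha$ and substitute it into the second:
\[
N_2-\frac{b_{21}}{b_{11}}N_1+\int_\theta^{\hat\theta}\Big(b_{22}(\vartheta)-\frac{b_{21}b_{12}(\vartheta)}{b_{11}}\Big)d\vartheta=0 .
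\]
By (\ref{rank}) and (\ref{unif}), the integrand exceeds $c_1/4$ on all of $\Theta$ with probability approaching one. Since $N=o_p(1)$ and $\theta$ is bounded away from the endpoints of $\Theta$, there is exactly one solution. By (\ref{noise}), both $\hat\theta-\theta$ and $\sigma(\hat\alpha-\alpha)$ are $O_p(\sqrt{\lambda/J})$. These are the stated rates. As $\bar b$ is Lipschitz,
\begin{equation}\label{lin}
\sqrt{\frac J\lambda}\begin{pmatrix}\sigma(\hat\alpha-\alpha)\\ \hat\theta-\theta\end{pmatrix}=-\bar b(\theta)^{-1}\frac1{\sqrt{J\lambda}}\sum_j\tilde Z_j(\xi_j-\E\xi_1)+o_p(1).
\end{equation}

\paragraph{Normality.} Let $\hat\Omega=(J\lambda)^{-1}\tilde Z'\tilde Z$ and $\Omega=\lambda^{-1}\E[Z_1^\circ Z_1^{\circ\prime}]$. Deleting product $r$ changes each entry of $\sum_jZ_j^\circ Z_j^{\circ\prime}$ by at most
\[
\rho|Z_r^\circ|+\sum_{j\ne r}|\omega^\circ_{jr}|\big(2|Z_j^\circ|+|\omega_{jr}^\circ|\big).
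\]
The squares of these bounds sum to at most $C\rho^2(\sum_j|Z_j^\circ|^2+\sum_{j\ne r}|\omega_{jr}^\circ|^2)$. By (\ref{rho}), $\rho^2/(J\lambda)\le C/\mu^2$ on $\mathcal E$. Efron--Stein, (\ref{Zmom}), and the bound on $\bar Z^\circ$ give $\hat\Omega-\Omega=o_p(1)$. Direct computation gives
\[
\Omega=\begin{pmatrix}\int_R1&\zeta\int_R|y|^2\\ \zeta\int_R|y|^2&\int_R|y|^4\end{pmatrix}+o(1),\qquad \zeta=\frac{1/F-1/\lambda}\sigma\in[-1,1].
\]
The inequality $(\int_R|y|^2)^2<\int_R1\int_R|y|^4$ is strict. So the eigenvalues of $\Omega$ are bounded away from zero and infinity.

It suffices to consider subsequences along which $\bar b(\theta)$, $\Omega$, and $\Var[\xi_1]$ converge. Given $(z,f)$, the summands in (\ref{lin}) are independent and centered. After normalization they are bounded by $C\rho/\sqrt{J\lambda}=o_p(1)$, and their covariance is $\Var[\xi_1]\hat\Omega$. By the Lindeberg--Feller theorem, the left side of (\ref{lin}) is asymptotically normal with the nonsingular covariance $\lim\Var[\xi_1]\,\bar b^{-1}\Omega\,\bar b^{\prime-1}$.

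Finally, the residuals differ from the $\xi_j$ by at most $C(|\hat\theta-\theta|+|\hat\alpha-\alpha|)$, so $\hat v-\Var[\xi_1]=o_p(1)$. Since $\tilde Z'X=J\,b(\hat\theta)\operatorname{diag}(\sigma,1)$,
\[
\frac J\lambda\operatorname{diag}(\sigma,1)\,\hat\Sigma\,\operatorname{diag}(\sigma,1)=\hat v\,b(\hat\theta)^{-1}\hat\Omega\,b(\hat\theta)^{\prime-1}.
\]
This converges in probability to the same covariance, so both $t$-ratios are asymptotically standard normal.
\end{proof}

\subsection{Theorem \ref{lower}}

\begin{proof}
I use Le Cam's two-point method \citep[Chapter 2]{tsybakov}. Fix $\theta$ and any law for $w_j$ on $[-1,1]$, and take $\bar m$ from Lemma \ref{disp}. Let $u_j$ be independent of $w_j$, with density $\psi(u)=\cos^2(\pi u/2)$ on $[-1,1]$. Let $\alpha_0=1$ and $\alpha_1=1+\epsilon$, where $0<\epsilon\le1/2$. For $i=0,1$, model $i$ has price coefficient $\alpha_i$ and
\[
c_j=2+u_j+(1-1/\alpha_i)\,\bar m(w_j),\qquad \xi_j=w_j+\alpha_ic_j .
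\]
Then $1\le c_j\le4$, $|\xi_j|\le7$, and $\Var[\xi_j]\ge\Var[u_j]=1/3-2/\pi^2>1/10$. Both models belong to $\mathcal P$.

The vector $(z,f,w)$ has the same law in the two models. By Lemma \ref{eq}, it determines $\mathcal R$ and, on $\mathcal R$, the same $m$, $\delta$, and $q$ in both. On that event, prices in model $i$ are
\[
p_j=2+\bar m(w_j)+\frac{m_j-\bar m(w_j)}{\alpha_i}+u_j .
\]
Given $(z,f,w)$, prices are thus independent, and the two laws of $p_j$ differ by a shift of size at most $\epsilon|m_j-\bar m(w_j)|$. For a shift $x$,
\[
\int\big(\sqrt{\psi(u-x)}-\sqrt{\psi(u)}\big)^2du\le x^2\int\big((\sqrt\psi)'\big)^2=\pi^2x^2/4 .
\]
Squared Hellinger distance is subadditive over independent coordinates, and Hellinger distance bounds total variation. By Jensen's inequality and Lemma \ref{disp}, the total variation distance between the two laws of the data is at most
\[
\Prob[\mathcal R^c]+\frac{\pi\epsilon}2\Big(\E\Big[\one_{\mathcal R}\sum_j(m_j-\bar m(w_j))^2\Big]\Big)^{1/2}\le J^{-20}+C\epsilon\mu .
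\]
Take $\epsilon$ to be a small constant times $\min\{1,1/\mu\}$, so that this is at most $1/2$. The events $\{|\tilde\alpha-\alpha_i|<\epsilon/2\}$, $i=0,1$, are disjoint. Their probabilities under the respective models therefore sum to at most $3/2$. In one of the two models, $|\tilde\alpha-\alpha|\ge\epsilon/2$ with probability at least $1/4$.
\end{proof}

\end{document}
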